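# Nonlinear response of hydrodynamic and kinetic equations with long-range interactions beyond wave breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear response theory, a collisionless waterbag (Vlasov) and the corresponding barotropic gas (Euler) respond to a step function with the same permanent oscillations. We study this prediction for the full nonlinear equations on the circle, where shocks dissipate energy. For any smooth potential of interaction and all but countably many velocities of sound, we prove that the modes on which the interaction acts, grouped by phase velocity, keep their energy for times longer than any power of $1/h$, where $h$ is the size of the perturbation. This holds for every entropy solution of small energy. For potentials with finitely many harmonics and almost every velocity of sound, the time is $\exp(h^{-a})$. For the HMF model, we show that the dissipated energy is $O(h^4)$, we compute the nonlinear pulsation, and we prove that the Vlasov and Euler responses agree up to times $h^{-4+\epsilon}$. In an explicit range of parameters, the wave has already broken at a time $O(h^{-2})$.

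## I. Introduction

The linear response of quasistationary states to a weak field was studied in [2,3], with the Hamiltonian Mean Field (HMF) model [4] as the main example. Chavanis [1] extended the theory to hydrodynamic equations. He found that a waterbag distribution has the dielectric function of a perfect gas whose velocity of sound is the maximum velocity of the waterbag. After a step function, both systems therefore oscillate without damping about a state given by a generalized Curie–Weiss law.

A direct perturbation argument justifies this only for $t\ll1/h$. Without interaction the prediction then fails, since periodic sound waves steepen into shocks and decay like $1/t$ [5]. The waterbag obeys the Euler equations exactly until its boundary overturns [6], but not afterwards. One may thus ask whether the oscillations, and the correspondence itself, survive wave breaking.

Earlier nonlinear work does not settle this question. The nonlinear response theory of [3] assumes relaxation to a steady state. Franzoi and Roulley [7] construct special quasi-periodic waterbags, which never break. Normal forms for quasilinear equations reach times $h^{-N}$, but for smooth solutions [8]. The closest result is that of Bernier and Grébert [9], who prove the almost conservation of low-mode energies for non-smooth solutions of *semilinear, conservative* equations. In gas dynamics with non-uniform entropy, persistent sound waves are known from asymptotic models and simulations [10], and as special periodic solutions [11]. To our knowledge, no normal form theorem to all orders is available for solutions with shocks.

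Here we prove such a theorem. We use the kinetic formulation of gas dynamics [12], the Poisson algebra of velocity moments [14], the classical optimal truncation of formal integrals [15], and Varadhan's interaction identity in the manner of [16]. As in [9], we remove only the terms that affect the chosen modes. The new point is that the formal integral can be written as a polynomial in the moments. It then makes sense for discontinuous solutions, and shocks change it only by a small fraction of the energy that they dissipate.

Section II presents the equations and the main result. In Section III we derive the moment equations, and in Section IV we construct the approximate invariant. Section V completes the proof for the Euler equation. In Section VI we treat the HMF model, for both a collision-dominated gas and a collisionless system. Small divisors are estimated in Appendix A, and wave breaking is established in Appendix B.

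## II. The waterbag and the corresponding barotropic gas

### A. The kinetic equation

Let $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\langle g\rangle$ for the spatial average and $g_k=\langle e^{-ikx}g\rangle$. Units are such that
$$0\le f\le1,\qquad \rho=\frac1{2c}\int f\,dv,\qquad\langle\rho\rangle=1 .$$
The unperturbed waterbag is $f_0=1_{|v|<c}$. The force is
$$F=-\partial_x(\Phi+hV),\qquad\Phi_k=b_k\rho_k ,$$
where $h>0$ and $hV(x)$ is the external potential, switched on at $t=0$. The real number $b_k=b_{-k}$ is the quantity $2\pi\rho\hat u(k)$ of [1], and $b_0=0$. We assume that $b_k$ and $V_k$ decay faster than any power, and that the stability criterion holds:
$$s_k^2:=c^2+b_k>0\quad\text{for all }k.\tag{1}$$

Both dynamics take the form
$$\partial_tf+v\,\partial_xf+F\,\partial_vf=-\partial_v^2m,\qquad m\ge0,\tag{2}$$
in the sense of distributions, where $m$ is a measure. We take $f$ and $m$ to have bounded velocity support on bounded time intervals.

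The *Vlasov equation* is the case $m=0$. Its solution is unique and is transported by the particle flow [17].

An *entropy solution of the Euler equations* is a solution of (2) with $f=1_{|v-u(x,t)|<c\rho(x,t)}$. The first two velocity moments of (2) then read
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x\left(\rho u^2+\tfrac13c^2\rho^3\right)=\rho F .$$
This is the barotropic gas associated with the waterbag in [1], with velocity of sound $c$. The condition $m\ge0$ expresses the usual entropy inequalities [12]. This is the class of solutions produced by the vanishing viscosity method [12,13]. Shocks and vacuum are allowed, and we do not use uniqueness.

Smooth moments of $f$ have bounded variation in time. We choose them right-continuous, and values at $t=0$ refer to the initial datum.

### B. The energy

Define the excess kinetic energy and the dissipated energy by
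$$Q=\frac12\Big\langle\int(v^2-c^2)(f-f_0)\,dv\Big\rangle,\qquad D(t)=\frac1{2\pi}m(\mathbb T\times\mathbb R\times[0,t]).$$
The integrand of $Q$ is nonnegative. Our only smallness assumption on the initial datum is
$$Q(0)\le C_0h^2.\tag{3}$$
It covers the three problems of [1]: the step function ($f(0)=f_0$), the pulse, and the initial value problem. Throughout, $h$ is small enough, and constants do not depend on $h$, $t$ or the solution.

Let $w=\rho-1$. Testing (2) with $v^2/2$ and using the continuity equation gives
$$Q+c\langle w\Phi\rangle+2ch\langle wV\rangle+D=\text{const}.\tag{4}$$
At given density, $Q$ is least for $f=1_{|v|<c\rho}$. Hence $Q\ge c^3\langle w^2+w^3/3\rangle\ge\frac23c^3\langle w^2\rangle$.

Split $w=w'+w''$ with $w''=w1_{w<-\kappa}$, so that $\langle|w''|\rangle\le CQ/\kappa$. With $b_*=\max(-b_k)<c^2$, we have
$$Q\ge c^3(1-\kappa/3)\langle w'^2\rangle,\qquad\langle w\Phi\rangle\ge-b_*\langle w'^2\rangle-CQ^{3/2}/\kappa .$$
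For a small fixed $\kappa$, it follows that $Q+c\langle w\Phi\rangle\ge Q/C$ as long as $Q$ is small. By (4), $Q+D$ is continuous, so $Q$ cannot jump upwards. A continuity argument gives, for all $t\ge0$,
$$Q+D\le Ch^2,\qquad\Big\langle\int|f-f_0|\,dv\Big\rangle+\|F\|_\infty\le Ch.\tag{5}$$
The second bound uses $(\int|g|\,dp)^2\le4\int|pg|\,dp$ for $|g|\le1$.

### C. The linear response

Set $\omega_k=|k|s_k$ and $\rho_k^\infty=-hV_k/s_k^2$. The first two moments of (2) give
$$\ddot\rho_k+\omega_k^2(\rho_k-\rho_k^\infty)=-\frac{k^2}{2c}\Big(\int(v^2-c^2)(f-f_0)\,dv\Big)_k-ik(wF)_k=O(h^2).\tag{6}$$
Dropping the right-hand side yields the permanent oscillations of [1]. Equation (6) shows that the motion is harmonic, up to $o(h)$, on every window of length $o(1/h)$. It does not control the amplitude over longer times.

### D. The nonlinear response

Let $\beta\ne0$ be one of the values of $b_k$, and let $\mathcal K=\{k:b_k=\beta\}$. This set is finite, and generically it is a single pair $\pm k$. The oscillation energy of these modes is
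$$E_\beta=\sum_{k\in\mathcal K}\left(\frac{|\dot\rho_k|^2}{k^2}+s_k^2|\rho_k-\rho_k^\infty|^2\right).$$

**Theorem 1.** *Fix $b$, $V$, $C_0$ and $\beta$, and consider values of $c$ obeying (1). Every entropy solution obeying (3) satisfies*
$$|E_\beta(t)-E_\beta(0)|\le Ch^{9/4}\qquad(0\le t\le T)\tag{7}$$
*in each of the following cases.*

*(i) $c$ lies outside a countable set and $T=h^{-N}$, with $N$ arbitrary and $C$ depending on $N$.*

*(ii) $b$ and $V$ have finitely many harmonics, $c$ lies outside a set of measure zero, and $T=\exp(h^{-a})$. Here $a<1/(3L+12)$, and $L$ is the number of distinct nonzero values of $b_k$.*

For a step function, $E_\beta(0)=h^2\sum_{\mathcal K}|V_k|^2/s_k^2$. Thus (6) and (7) say that the predicted oscillation continues, with the predicted amplitude, up to time $T$. The condition $\beta\neq0$ cannot be dropped, in view of the decay proved in [5].

## III. The moment equations

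### A. Moments of the two boundaries

Fix a small $\delta\ge h^{1/3}$ and an integer $K$ with $\max\mathcal K\le K\le h^{-1/2}$. Let $0\le\vartheta(p)\le1$ be a smooth cutoff at scale $\delta$, equal to $1$ for $|p|\le\delta$ and to $0$ for $|p|\ge2\delta$.

Near the boundary $\sigma=\pm$ of the waterbag, we write $v=\sigma(c+p)$ and define
$$[G]_\sigma=\langle G(x,0)\rangle+\Big\langle\int\partial_pG(x,p)\,\vartheta(p)\,(f-f_0)\,dp\Big\rangle .$$
If this boundary is a graph $p=\eta^\sigma(x)$ with $|\eta^\sigma|\le\delta$, then $[G]_\sigma=\langle G(x,\eta^\sigma)\rangle$. The definition makes sense, however, for any $f$.

The *moments* are the quantities $[e^{-ikx}p^j]_\sigma$ with $j\ge1$. A polynomial identity between moments that holds for smooth graphs holds identically. Indeed, the gradients $je^{-ikx}\eta^{j-1}$ are linearly independent at a nonzero multiple of $\eta=e^{\cos x}$, so the moments are algebraically independent.

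We set
$$\eta^\sigma_k=[e^{-ikx}p]_\sigma,\quad n_k=\frac{\eta_k^++\eta_k^-}{2c},\quad u_k=\frac{\eta_k^+-\eta_k^-}2,\quad\eta^\sigma_L=\sum_{0<|k|\le K}\eta_k^\sigma e^{ikx},$$
and make the triangular change of variables
$$z_k^\sigma=s_k(n_k-\rho_k^\infty)+\sigma u_k\quad(0<|k|\le K),\qquad\mu^\sigma_{k,j}=[e^{-ikx}(p-\eta^\sigma_L)^j]_\sigma .$$
Note that $\mu_{k,0}=\delta_{k0}$, and that $\mu_{k,1}=0$ for $0<|k|\le K$. We give degree $1$ to $h$ and $z_k^\sigma$, and degree $j$ to $\mu^\sigma_{k,j}$.

### B. The Hamiltonian structure

Smooth graphs obey $\partial_t\eta^\sigma+\sigma(c+\eta^\sigma)\partial_x\eta^\sigma=\sigma F$. Replace $F$ by the force $F^K$ with coefficients $-ik(b_kn_k+hV_k)$ for $0<|k|\le K$. The evolution is then $\dot P=\{P,H\}$, with
$$\{P,P'\}=-\sum_\sigma\sigma\Big\langle\frac{\delta P}{\delta\eta^\sigma}\,\partial_x\frac{\delta P'}{\delta\eta^\sigma}\Big\rangle,$$
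$$H=\sum_\sigma\Big[\frac{cp^2}2+\frac{p^3}6\Big]_\sigma+c\sum_{0<|k|\le K}\big(b_k|n_k|^2+2hV_{-k}n_k\big).$$
Up to a constant, $H=H_2+H_3$, where
$$H_2=\frac c2\sum_{\sigma,k}|z_k^\sigma|^2+cJ,\qquad J=\frac{\mu^+_{0,2}+\mu^-_{0,2}}2,\qquad H_3=\frac16\sum_\sigma[p^3]_\sigma .$$

The only nonzero brackets are $\{z_k^\sigma,z_{-k}^\sigma\}=-i\sigma ks_k/c$ and, after an integration by parts,
$$\{\mu^\sigma_{k,j},\mu^\sigma_{l,j'}\}=-i\sigma jj'\Big(\theta\,\mu^\sigma_{k+l,j+j'-2}-\sum_{0<|q|\le K}q\,\mu^\sigma_{k-q,j-1}\,\mu^\sigma_{l+q,j'-1}\Big).\tag{8}$$
Here $\theta=\frac{k(j'-1)-l(j-1)}{j+j'-2}$, or $\theta=k$ if $j=j'=1$. No derivative of $\eta^\sigma$ remains, so the polynomials form a Poisson algebra. In particular,
$$\{z_k^\sigma,H_2\}=-i\sigma ks_kz_k^\sigma,\qquad\{\mu^\sigma_{k,j},H_2\}=-i\sigma kc\,\mu^\sigma_{k,j}.\tag{9}$$

### C. Evolution along weak solutions

Testing (2) with $\vartheta\,\partial_pG$ gives
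$$\frac d{dt}[G]_\sigma=\sigma[\tilde G+F\partial_pG]_\sigma+\sigma\Big\langle\int F\,\partial_pG\,\vartheta'(f-f_0)\,dp\Big\rangle-\Big\langle\int\partial_p^2(\vartheta\,\partial_pG)\,m\,dp\Big\rangle,$$
where $\tilde G=\int_0^p(c+p')\partial_x\partial_pG(x,p')\,dp'$. When $[G]_\sigma$ is a moment and $F$ is replaced by $F^K$, the first term equals $\{[G]_\sigma,H\}$. This is true on smooth graphs, hence identically.

Introduce
$$A_\ell(t)=\Big\langle\int_{||v|-c|>\ell}|f-f_0|\,dv\Big\rangle,\qquad\varepsilon_K=\sum_{|k|>K}|k|(|b_k|+|V_k|).$$
We have $\|F-F^K\|_\infty\le C(A_\delta+\varepsilon_K)$ and $|F\vartheta'|\le C$.

For a polynomial $P$, define its gradient $P_\sigma(x,p)$ by the chain rule, the gradient of $[G]_\sigma$ being $\partial_pG$. Let $\|\nabla P\|$ be the supremum of $\delta^l|\partial_p^lP_\sigma|$ over $l\le2$, $\sigma$, $x$, $|p|\le2\delta$, and all states $0\le f\le1$ with $Q\le Ch^2$. Then, as measures in time,
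$$|dP-\{P,H\}\,dt|\le C\|\nabla P\|\left((A_\delta+\varepsilon_K)\,dt+\delta^{-2}dD\right).\tag{10}$$
At a jump in time, the gradient is averaged along the segment joining the two states. This is allowed because the set of states is convex.

### D. Size of the moments

By (5), variables of degree one are $O(h)$, and $|\eta_L^\sigma|\le CKh\le\delta/4$. Therefore
$$\mu_{k,j}=\Big\langle e^{-ikx}\int j(p-\eta_L)^{j-1}\vartheta\,(f-1_{p<\eta_L})\,dp\Big\rangle .$$
For $k=0$ and $j=2$ the integrand is nonnegative. Also $\mu_{0,2}=[p^2]-\langle\eta_L^2\rangle\le CQ$. Hence
$$0\le J\le Ch^2,\qquad|\mu_{k,1}|\le2J^{1/2},\qquad|\mu_{k,j}|\le j(3\delta)^{j-2}J\quad(j\ge2).\tag{11}$$

The gradient of $\mu_{k,j}$ is $je^{-ikx}(p-\eta_L)^{j-1}-j\sum_{0<|q|\le K}\mu_{k-q,j-1}e^{-iqx}$. With $d=C_1\delta$ and $C_1$ a large constant, every monomial $\mathcal M$ of degree $n\ge2$ thus satisfies
$$|\mathcal M|\le(Ch)^n+2Jd^{n-2}\le C'h^2d^{n-2},\qquad\|\nabla\mathcal M\|\le CKn\,d^{n-1}.\tag{12}$$
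A cubic monomial containing a factor $z$ has the better bounds
$$|\mathcal M|\le Ch^3,\qquad\|\nabla\mathcal M\|\le CKh\delta.\tag{13}$$

## IV. An approximate invariant

Let $I=\frac c2\sum_\sigma\sum_{k\in\mathcal K}|z_k^\sigma|^2$. Since $\rho_k-n_k$ and $i\dot\rho_k/k-u_k$ are $O(Q/\delta)$, we have
$$I=cE_\beta+O(h^3/\delta).\tag{14}$$

Every monomial is an eigenvector of the brackets with $H_2$ and $I$:
$$\{\mathcal M,H_2\}=-i\lambda(\mathcal M)\mathcal M,\qquad\{\mathcal M,I\}=-i\sqrt{c^2+\beta}\;\nu(\mathcal M)\mathcal M .$$
Here $\lambda$ is the sum of the frequencies (9) of the factors, and $\nu$ is the sum of $\sigma k$ over the factors $z_k^\sigma$ with $k\in\mathcal K$. We call $\mathcal M$ *active* if $\nu\ne0$.

The *width* of a monomial is the sum of $|k|$ over its factors. For $n\ge3$, let $\mathcal P_n$ be the span of the monomials of degree $n$ and width at most $6K(n-2)-2K$. We equip it with the $\ell^1$ norm of the coefficients. Then $H_3\in\mathcal P_3$ and $\|H_3\|\le CK^2$.

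By (8), a bracket adds at most $2K$ to the sum of the widths. So $\{\mathcal P_n,\mathcal P_{n'}\}\subset\mathcal P_{n+n'-2}$, and for $n,n'\le r$,
$$\|\{P,P'\}\|\le B\|P\|\,\|P'\|,\qquad B=CK^2r^3 .$$

Let $\gamma_r\in(0,1]$ be a nonincreasing lower bound for $|\lambda|$ over the active monomials in $\mathcal P_3,\dots,\mathcal P_r$. Such bounds are obtained in Appendix A. Put $R_r=CK^4r^4/\gamma_r$, with $C$ large.

**Lemma 1.** *There are $I_n\in\mathcal P_n$ with $\|I_n\|\le R_n^{n-2}$ such that, for every $r\ge3$, the polynomial $\tilde I=I+I_3+\dots+I_r$ satisfies $\{\tilde I,H\}=\{I_r,H_3\}$. The monomials of $I_3$ are active monomials of $H_3$.*

*Proof.* We work modulo terms of degree larger than $r$, and treat $n=3,\dots,r$ in turn. Write the current Hamiltonian as $H_2+P$, and let $N_n$ be the active part of $P$ in degree $n$. Define $\chi_n$ by multiplying each monomial of $N_n$ by $i/\lambda$. With $L_n=\{\cdot,\chi_n\}$, we have $L_nH_2=-N_n$, so
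$$e^{L_n}(H_2+P)=H_2+(P-N_n)+(e^{L_n}-1)P-\sum_{l\ge2}\frac{L_n^{l-1}N_n}{l!}.$$
This has no active term of degree at most $n$. The final Hamiltonian therefore commutes with $I$. Since each $e^{L_n}$ preserves brackets, $\tilde I=e^{-L_3}\cdots e^{-L_r}I$ commutes with $H$ up to degree $r$. This gives the stated identity. Moreover $I_3=-\{I,\chi_3\}$, and $I_n$ does not depend on $r\ge n$.

For the bound, we use the norm $\sum_n\varrho^{n-2}\|P_n\|$, in which the bracket is still bounded by $B$. Let $y$ be the norm of $P$, initially $y_0=\varrho\|H_3\|$. As long as $By\le\gamma_r$, one step replaces $y$ by at most $y(1+4By/\gamma_r)$.

Take $\varrho=1/R_r$, so that $16rBy_0\le\gamma_r$. Then $y\le2y_0$ at every step, and the norms of the $\chi_n$ add up to at most $1/(8B)$. The bracket with $I$ also has operator norm at most $Cr\le B$. Thus $\tilde I-I$ has norm at most $e^{1/8}-1<1$. Choosing $r=n$ gives $\|I_n\|\le R_n^{n-2}$. ∎

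Suppose now that $R_rd\le1/e$, and set $\Lambda=CK\sum_{n=3}^rnR_n^2e^{-n}$. We apply (13) to $I_3$ and (12) to the higher terms. Since $\|\nabla I\|\le Ch\le C\delta^3$, we find
$$|\tilde I-I|\le\Lambda h^2\delta^2,\qquad\|\nabla\tilde I\|\le\Lambda\delta^3,\qquad|\{\tilde I,H\}|\le Ch^2(R_rd)^{r-1}.\tag{15}$$
By (10), every solution of (2) obeying (3) satisfies
$$|\tilde I(t)-\tilde I(0)|\le C\Lambda\Big(\delta D(t)+\delta^3\int_0^t(A_\delta+\varepsilon_K)\,dt'\Big)+Cth^2(R_rd)^{r-1}.\tag{16}$$
The dissipation enters with the small factor $\Lambda\delta$. It remains to control $A_\delta$.

## V. The Euler equation

### A. Large excursions of the boundaries

A solution of small energy need not be uniformly small. We show instead that its large excursions are controlled, after integration in time, by the dissipation. Take $\delta=h^{1/3}$. Let $Q_*$ be the supremum over $[0,T]$ of the contribution to $Q$ from the region $||v|-c|>\delta/2$.

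**Lemma 2.** *Every entropy solution obeying (3) satisfies, for all $T$,*
$$\int_0^TA_\delta\,dt\le Ch^{-1/3}\big(Q_*+D(T)\big)+CT\exp(-h^{-1/15}).$$

*Proof.* Let $q=\lfloor h^{-1/15}\rfloor$, $\Delta=\delta/2q$, $\ell_i=\delta/2+i\Delta$ and $\mathcal A_i=\int_0^TA_{\ell_i}dt$. For a given $i<q$, choose a smooth $\psi(v)$, varying at scale $\Delta$, with the sign of $|v|-c$ and $|\psi|\le1$. We require $\psi=0$ for $||v|-c|\le\ell_i$, and $|\psi|=1$ for $||v|-c|\ge\ell_i+\Delta/2$.

The function $g=\psi(f-f_0)$ takes values in $[0,1]$. Its moments $N_l=\int v^lg\,dv$ satisfy $\langle|N_l|\rangle\le CQ_*/\delta$ for $l\le2$. For $l=0,1$, Eq. (2) gives
$$\partial_tN_l+\partial_xN_{l+1}=F\int(v^l\psi)'(f-f_0)\,dv-\int(v^l\psi)''m\,dv .$$
Since $h\le\Delta$, the right-hand side has total mass at most $C(\mathcal A_i+D/\Delta^2)$ on $[0,T]$.

Let $S$ be the bounded periodic sawtooth with $S'=2\pi\delta_{x=0}-1$. We differentiate the average of $S(x-y)N_0(x)N_1(y)$ over $\mathbb T^2$. The transport terms contribute $\langle N_1^2-N_0N_2\rangle-\langle N_1\rangle^2+\langle N_0\rangle\langle N_2\rangle$. This computation is justified by first replacing $S$ with its Fejér means, which are uniformly bounded. Integrating in time and using $Q_*\le Ch^2$, we get
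$$\int_0^T\langle N_0N_2-N_1^2\rangle\,dt\le\frac{Ch^2}\delta\Big(\mathcal A_i+\frac{Q_*+D}{\Delta^2}\Big).\tag{17}$$
Because $0\le g\le1$, we have $N_0N_2-N_1^2\ge N_0^4/12$.

We now use that $f(x,\cdot,t)$ is the indicator of an interval. Suppose that $N_0(x,t)<\Delta/2$. Then each of the four bands forming $\{\ell_i+\Delta/2<||v|-c|<\ell_{i+1}\}$ contains points where $f=f_0$. The interval therefore meets both inner bands and does not cross either outer band. So $f=f_0$ for $||v|-c|>\ell_{i+1}$.

It follows that $\langle N_0^4\rangle\ge(\Delta/2)^3A_{\ell_{i+1}}$. Inserting this in (17) gives
$$\mathcal A_{i+1}\le Cq^3h^{2/3}\mathcal A_i+Cq^5(Q_*+D).$$
The first coefficient is less than $1/e$, and $\mathcal A_0\le T$. Iterating $q$ times proves the lemma. ∎

### B. Proof of Theorem 1

Combining (5), (14)–(16) and Lemma 2, we obtain for $t\le T$
$$|E_\beta(t)-E_\beta(0)|\le C\Lambda h^{7/3}+C\Lambda T\left(\varepsilon_K+e^{-h^{-1/15}}\right)+CTh^2(R_rd)^{r-1}.$$

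In case (i), take $N$ to be an integer, $r=4N+5$ and $K=\lfloor h^{-1/200}\rfloor$. By Appendix A, $\gamma_r$ can be chosen independent of $K$. Then $\Lambda\le CK^9$ and $R_rd\le h^{1/4}$, while $\varepsilon_K$ is smaller than any power of $h$. Since $7/3-9/200>9/4$, this gives (7).

In case (ii), fix $K$ so that $\varepsilon_K=0$, and choose $\tau>L$ with $a<1/(3\tau+12)$. By Appendix A, we may take $R_r=Cr^{\tau+4}$, so that $\Lambda\le C$. The choice $r=\lfloor c_1h^{-1/(3\tau+12)}\rfloor$, with $c_1$ small, gives $R_rd\le1/e$. The terms containing $T$ are then smaller than any power of $h$, and (7) follows. ∎

## VI. Application to the HMF model

### A. The response to a step function

For the HMF model in a magnetic field, $b_{\pm1}=-1/2$, the other $b_k$ vanish, and $V=-\cos x$. We take $f(0)=f_0$ with $c^2>1/2$, and set
$$M=\langle\rho e^{ix}\rangle,\qquad\omega=\sqrt{c^2-1/2},\qquad M_\infty=\frac h{2c^2-1}.$$
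The linear theory [1,2] gives $M=M_\infty(1-\cos\omega t)$. We call a solution *symmetric* if $f(-x,-v,t)=f(x,v,t)$. The Vlasov solution is symmetric by uniqueness.

**Theorem 2.** *For almost every $c$, every $a<1/15$ and every $\epsilon\in(0,2/3)$, the following holds.*

*(a) Every entropy solution satisfies, for $t\le\exp(h^{-a})$,*
$$|M-M_\infty|^2+\frac{|\dot M|^2}{\omega^2}=M_\infty^2+O(h^4),\qquad D(t)=O(h^4).\tag{18}$$

*(b) The Vlasov solution satisfies (18) for $t\le h^{-4+\epsilon}$.*

*(c) On these intervals, the Vlasov solution and every symmetric entropy solution satisfy*
$$M(t)=M_\infty(1-\cos\Omega t)+O(h^3+h^4t),\tag{19}$$
$$\Omega=\omega-\frac{M_\infty^2}{2\omega}\left[\frac{c^4+10c^2\omega^2+5\omega^4}4+\frac{4c^2(c^2+2\omega^2)}{4c^2-\omega^2}+\frac{4c^2+1}{16c^2}\right].\tag{20}$$

*(d) If $c^2\ge3/2$, the boundary of the waterbag overturns, and the Euler equations cease to have a $C^1$ solution, before a time $Ch^{-2}$.*

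We take $K=1$ and $c$ as in Theorem 1(ii), so that $\omega/c$ is irrational. For the Euler equation, $\delta$ and $r$ are as in Section V. For the Vlasov equation, we take $\delta=h^{\epsilon/2}$ and a large fixed $r$. We then work on an interval $[0,T]$, with $T\le h^{-4+\epsilon}$, on which the boundaries stay within $\delta$ of $v=\pm c$. On this interval $A_\delta=0$. The restriction is removed in Section VI D.

### B. The dissipated energy

Let $Q_{\rm out}$ be the part of $Q$ weighted by $1-\vartheta(|v|-c)$, and set
$$\Xi=\sup_{[0,T]}(J+Q_{\rm out})+D(T).$$
Then $Q_*\le C\Xi$. Equation (16), together with Lemma 2 in the Euler case, gives $|\tilde I(t)-\tilde I(0)|\le C\delta\,\Xi+h^5$.

Since $|\rho_1-n_1|\le CQ_{\rm out}/\delta$ and $H_2=I+cJ$, the energy balance (4) becomes
$$I(t)-I(0)+cJ+H_3+\big(1+O(h/\delta)\big)Q_{\rm out}+D=0 .$$
Now $\langle(\eta_L^\sigma)^3\rangle=0$. Every monomial of $H_3$, and hence of $I_3$, therefore contains a factor $\mu$. By (11) and (12),
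$$|H_3|+|\tilde I-I|\le C(h^2J^{1/2}+\delta J+h^4).$$
Thus $\Xi\le C(h^4+h^2\Xi^{1/2}+\delta\,\Xi)$, which implies
$$\Xi\le Ch^4,\qquad I(t)=I(0)+O(h^4).\tag{21}$$

On each boundary, $[e^{-ix}p^2]=2\bar\eta_1\eta_2+2\eta_0\eta_1+\mu_{1,2}=O(h^3)$. Moreover
$$i\dot\rho_1=u_1+\frac1{4c}\sum_\sigma\sigma[e^{-ix}p^2]_\sigma+O(Q_{\rm out}/\delta).$$
So the error in (14) is $O(h^4)$, and (18) follows from (21).

### C. The nonlinear pulsation

Consider a symmetric solution and drop the superscript $+$. Then $n_1=\operatorname{Re}\eta_1/c$. The error terms in (10) for $\eta_0,\eta_1,\eta_2$ vanish for the Vlasov equation. For the Euler equation, their total mass on $[0,T]$ is $O(h^3)$, by Lemma 2 and (21). In particular $\eta_0=O(h^3)$. Apart from these terms,
$$\dot\eta_1=-ic\eta_1+\frac i2(n_1+h)-i\bar\eta_1\eta_2+O(h^4),\qquad\dot\eta_2=-2ic\eta_2-i\eta_1^2+O(h^3).$$

With $z=z_1^+$ and $\alpha_\pm=(c\pm\omega)/2\omega$, we have $\eta_1=\xi_0+\xi_1+\xi_{-1}$, where
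$$\xi_0=cM_\infty,\qquad\xi_1=\alpha_+z,\qquad\xi_{-1}=\alpha_-\bar z .$$
Set $S_n=\sum_{l+l'=n}\xi_l\xi_{l'}$ and $Y=\eta_2+\sum_{|n|\le2}S_n/(2c-n\omega)$. Then $Y=O(h^2)$, and
$$\dot Y=-2icY+O(h^3),\qquad\dot z=-i\omega z-\frac{i\omega}c(\alpha_+\bar\eta_1\eta_2+\alpha_-\eta_1\bar\eta_2)+O(h^4).\tag{22}$$

Give weight $1$ to $h,z,\bar z$ and weight $2$ to $Y,\bar Y$. Adding to $z$ a polynomial of weight $3$, we obtain a variable $Z$ whose equation retains only the monomials of frequency $\omega$. These do not involve $Y$, because $\omega/c$ is irrational. Their contribution to the bracket in (22) is $-\frac12\partial_{\bar z}\mathcal N$, where
$$\mathcal N(|z|^2)=\sum_{|n|\le2}\frac{|S_n|^2}{2c-n\omega}.$$

We have $z(0)=-\omega M_\infty$, and (21) gives $|z|^2=\omega^2M_\infty^2+O(h^4)$. Hence
$$\dot Z=-i\Omega Z+O(h^4),\qquad\Omega=\omega-\frac\omega{2c}\mathcal N'(\omega^2M_\infty^2).\tag{23}$$
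Using $c^2-\omega^2=1/2$, the terms $n=\pm2$, $n=\pm1$ and $n=0$ give the three terms of (20), in that order. Since $M=M_\infty+\operatorname{Re}Z/\omega+O(h^3)$, integrating (23) yields (19).

### D. The collisionless system

Lemma 2 does not apply to a folded waterbag, so we follow the particles on its upper boundary. They obey
$$\dot x=v,\qquad\dot v=-(M+h)\sin x=F_1+F_3+O(h^5).$$
Here $F_n$ is $\sin x$ times a polynomial of weight $n$ in $h,Z,\bar Z,Y,\bar Y$.

Let $\mathcal D$ be the derivative along the flow $\dot x=v$, $\dot Z=-i\Omega Z$, $\dot Y=-2icY$ at fixed $v$. We solve
$$\mathcal DW_1=-F_1,\qquad\mathcal DW_2=-F_1\partial_vW_1,\qquad\mathcal DW_3=-F_1\partial_vW_2-F_3 .$$
On a monomial containing $e^{ijx}$, the operator $\mathcal D$ is multiplication by $i\lambda$, with $\lambda=jv-n\Omega-2lc$ for some integers $n,l$. Only finitely many monomials occur. For $|v-c|\le\delta$, $\lambda$ is bounded away from zero unless $n=0$ and $j=2l$.

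In the first and third equations $j$ is odd, so there is no obstruction. For the second equation, write $F_1=\sum\phi$ as a sum of monomials. The resonant part of $F_1\partial_vW_1$ is $\sum j|\phi|^2/(i\lambda^2)$. It vanishes, because conjugate monomials have opposite $j$.

By (22) and (23), the function $W=v+W_1+W_2+W_3$ then satisfies
$$\dot W=F_1\partial_vW_3+F_3\partial_vW_1+\big(\mathcal R(t,v)e^{ix}+\text{c.c.}\big)+O(h^5),\tag{24}$$
where $\mathcal R$ and $\partial_v\mathcal R$ are $O(h^4)$. The term $\mathcal R$ collects the errors in $\dot Z$ and $\dot Y$. It multiplies a first harmonic because $\partial_ZW_1$ and $\partial_YW_3$ are first harmonics.

Thus $\dot W=O(h^4)$, and
$$|v-c|\le C(h+h^4t)\le\delta/2\qquad(t\le T\le h^{-4+\epsilon}).$$
The lower boundary follows by symmetry. By continuity, we may take $T=h^{-4+\epsilon}$. This proves (a)–(c). Part (d) is proved in Appendix B. ∎

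## VII. Conclusion

The oscillations predicted in [1] survive the formation of shocks. In the gas associated with the waterbag, they keep their amplitude for all polynomial times, and for stretched exponential times if the potentials have finitely many harmonics. In the HMF model, the shocks remove only a fraction $O(h^2)$ of the oscillation energy over these times. The Vlasov and Euler magnetizations agree to leading order up to $h^{-4+\epsilon}$, although for $c^2\ge3/2$ the smooth solution breaks down by the time $Ch^{-2}$.

We have not proved persistence for infinite time, and we do not claim that the exponents are optimal. The proof uses one space dimension, the cubic pressure law of the waterbag, and the smoothness of the potential. Unsoftened Coulombian and Newtonian interactions are therefore not covered.

## Appendix A: The small divisors

Let $\beta_0=0,\beta_1,\beta_2,\dots$ be the distinct values of $b_k$. The functions $\sqrt{c^2+\beta_l}$ have distinct branch points in $c^2$, so they are linearly independent. A nontrivial finite integer combination of them is analytic in $c$ and has countably many zeros. Outside a countable set of $c$, the numbers $\sqrt{c^2+\beta_l}$ are thus rationally independent.

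*Case (i).* Fix such a $c$. Suppose that $\lambda\to0$ along a sequence of active monomials of degree at most $r$, with $K$ arbitrary. Along a subsequence, each factor $z_k^\sigma$ either is fixed or has $|k|\to\infty$. The factors with $k\in\mathcal K$ are fixed.

Since $k(s_k-c)\to0$, the total frequency of the fixed factors $z$ must lie in $c\mathbb Z$. This is a rational relation in which $\sqrt{c^2+\beta}$ has the coefficient $\nu\ne0$, a contradiction. Hence $\gamma_r>0$ can be chosen independent of $K$.

*Case (ii).* We use the following result [18]. If $1,g_1,\dots,g_L$ are real analytic and linearly independent on an interval, then at almost every point, for every $\tau>L$, there is $\gamma>0$ such that
$$|n_0+n\cdot g|\ge\gamma|n|^{-\tau}\qquad(n_0\in\mathbb Z,\ n\in\mathbb Z^L\setminus\{0\}).$$
We apply it to $g_l=\sqrt{c^2+\beta_l}/c$. An active monomial in $\mathcal P_3,\dots,\mathcal P_r$ has $0<|n|\le6Kr$. So we may take $\gamma_r=r^{-\tau}/C$.

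## Appendix B: Wave breaking

We consider the Vlasov solution for $\tau=h^2t$ in a bounded interval. The particles of the upper boundary are labelled by their initial position $s$.

**Slow variables.** The linear equation for $\eta_1$ shows that $W_1(x,c)=-\eta_L+O(h^3)$. Since $\eta_L=0$ initially, (24) gives $W-c=O(h^2)$. Therefore
$$v=W+\eta_L+U+O(h^3),\qquad U=-(\eta_L\partial_vW_1+W_2)|_{v=c}.$$
The equations for $W_1$ and $W_2$ imply $\mathcal DU=-\eta_L\partial_x\eta_L$ to leading order. Up to a constant and $O(h^3)$, $U$ is thus the forced harmonic $(\eta_2-Y)e^{2ix}+\text{c.c.}$ It follows that
$$P:=h^{-2}\Big(v-c-\eta_L-\big[(\eta_2-Y)e^{2ix}+\text{c.c.}\big]\Big)=h^{-2}W+\text{const}+O(h).$$

In $\dot x=v$, we integrate the nonresonant terms by parts, twice for $\eta_L$. This leaves only a constant drift $c_2h^2$, with $c_2$ bounded. So $X=x-(c+c_2h^2)t$ satisfies $X=s+\int_0^\tau P\,d\tau'+O(h)$.

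**Resonant force.** The nonresonant monomials of weight $4$ in (24) integrate to $O(h^3)$. The resonant ones are a constant and multiples of $Ye^{2ix}$ and its conjugate.

To compute the coefficient of $Ye^{2ix}$ to leading order, put $\lambda_n=c-n\omega$ for $|n|\le1$. The force $F_1$ contains $i\lambda_n\xi_ne^{ix}$. By (22), $F_3$ contains $\frac i2M_ne^{ix}$, where
$$M_n=\frac{(3c-n\omega)\,\bar\xi_nY}{2c\,[(2c-n\omega)^2-\omega^2]}.$$
These two terms have eigenvalues $\pm i\lambda_n$ under $\mathcal D$. Each contributes to $\partial_vW$ its own value divided by $i\lambda_n^2$. The resonant force is therefore $i\kappa Ye^{2ix}+\text{c.c.}$, with $\kappa Y=\sum_n\xi_nM_n/\lambda_n$.

Initially $\xi_{\pm1}=-(c\pm\omega)M_\infty/2$, and the $|\xi_n|$ are constant to leading order. With $g=\omega^2/c^2$, summation gives
$$\kappa=cM_\infty^2\,\frac{36+5g+6g^2+g^3}{8(1-g)(4-g)},\qquad Y(0)=cM_\infty^2\,\frac{g^2(13-g)}{4(1-g)(4-g)}.$$
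The inequality $\kappa<4Y(0)$ is equivalent to $36+5g-98g^2+9g^3<0$. This polynomial is negative at $g=2/3$ and decreasing on $[2/3,1]$. So the inequality holds for $c^2\ge3/2$.

**The limit $h\to0$.** Set $\hat\kappa=\kappa/h^2$ and $y_0=Y(0)/h^2$, and define $y$ by $Ye^{2ix}=h^2ye^{2iX}$. Along a subsequence, the bounded coefficients of the rescaled force converge weak-$*$. By Gronwall's lemma, $(X,P)$ converges uniformly to the solution of
$$X'=P,\qquad P'=a_0(\tau)+\big[a_1(\tau)e^{iX}+i\hat\kappa y(\tau)e^{2iX}+\text{c.c.}\big],\tag{25}$$
with $X(0)=s$ and $P(0)=2y_0\cos2s$.

By the definition of $P$, the integrals $\frac1{2\pi}\oint e^{-ikX}P\,dX$ equal $0$, $0$ and $y$ for $k=0,1,2$. They are area integrals over the region below the curve, so these identities pass to the limit. Differentiating the first two gives
$$a_0=0,\qquad a_1=\frac i{4\pi}\oint e^{-iX}P^2\,dX .$$

Hence (25) is a closed, locally Lipschitz differential equation on $C^1$ curves. Both the equation and its initial datum are invariant under translation by $\pi$. By uniqueness, so is the solution, and $a_1=0$. Equation (25) then conserves $\frac1{2\pi}\oint P^2dX=2y_0^2$.

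As long as $\partial_sX>0$ everywhere, Bessel's inequality gives $|y|\le y_0$. The slope $\Sigma=\partial_sP/\partial_sX$ then satisfies
$$\Sigma'\le-\Sigma^2+4\hat\kappa y_0,\qquad\min_s\Sigma(0)=-4y_0 .$$
Since $\hat\kappa<4y_0$, the slope diverges in finite time, so $\partial_sX$ vanishes somewhere. At that point $\partial_sP\ne0$, and $\partial_sX$ becomes negative immediately afterwards.

Two particles have therefore strictly crossed in the limit, and the same is true for all small $h$. A $C^1$ solution of the Euler equations would coincide with the Vlasov solution. Its boundary particles would follow $\dot x=u+c\rho$ and could not cross. This proves Theorem 2(d). ∎

## References

1. P.-H. Chavanis, *Linear response theory for hydrodynamic and kinetic equations with long-range interactions*, arXiv:1209.5987.
2. A. Patelli, S. Gupta, C. Nardini and S. Ruffo, Phys. Rev. E **85**, 021133 (2012).
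3. S. Ogawa and Y. Y. Yamaguchi, Phys. Rev. E **85**, 061115 (2012); *Nonlinear response for external field and perturbation in the Vlasov system*, arXiv:1402.4250.
4. M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).
5. J. Glimm and P. D. Lax, Mem. Amer. Math. Soc. **101** (1970).
6. P. Bertrand and M. R. Feix, Phys. Lett. A **28**, 68 (1968).
7. L. Franzoi and E. Roulley, *Quasi-periodic traveling electron layers*, arXiv:2605.25885.
8. J.-M. Delort, Astérisque **341** (2012); M. Berti and J.-M. Delort, arXiv:1702.04674.
9. J. Bernier and B. Grébert, *Birkhoff normal forms for Hamiltonian PDEs in their energy space*, arXiv:2102.09852.
10. A. Majda, R. Rosales and M. Schonbek, Stud. Appl. Math. **79**, 205 (1988); R. Pego, ibid. **79**, 263 (1988); M. Shefter and R. Rosales, ibid. **103**, 279 (1999).
11. B. Temple and R. Young, *The nonlinear theory of sound*, arXiv:2305.15623.
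12. P.-L. Lions, B. Perthame and E. Tadmor, Commun. Math. Phys. **163**, 415 (1994).
13. P.-L. Lions, B. Perthame and P. E. Souganidis, Comm. Pure Appl. Math. **49**, 599 (1996).
14. D. J. Benney, Stud. Appl. Math. **52**, 45 (1973); J. Gibbons, Physica D **3**, 503 (1981).
15. A. Giorgilli, Ann. Inst. H. Poincaré Phys. Théor. **48**, 423 (1988).
16. F. Golse and B. Perthame, Rev. Mat. Iberoam. **29**, 1477 (2013).
17. W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977).
18. D. Kleinbock and G. Margulis, Ann. of Math. **148**, 339 (1998).
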